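\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hn}{\mathscr H^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Bennett's overdetermined problem in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1986 Bennett proved a fourth order counterpart of Serrin's theorem: a uniformly loaded clamped plate with $C^{4,\alpha}$ boundary is a ball if the Laplacian of its deflection is constant on the boundary. Serrin's theorem is now known to hold in Lipschitz domains and to fail in some rougher ones. For plates, the role of boundary regularity has remained open.

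We show that no regularity is needed. Among all bounded open sets, and with only the modulus of the Laplacian prescribed, the solutions are the unions of equal balls, up to removable sets. We also prove that balls are the only Lipschitz domains that are critical for the compliance at fixed volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a nonempty bounded open set. Bennett's problem asks which shapes $\Omega$ allow a solution of
\begin{equation}\label{classical}
\Delta^2u=1\ \text{ in }\Omega,\qquad u=|\nabla u|=0\ \text{ on }\partial\Omega,\qquad |\Delta u|=c>0\ \text{ on }\partial\Omega.
\end{equation}
The first two conditions describe a clamped plate under a uniform load. They determine a unique $u=u_\Omega\in W^{2,2}_0(\Omega)$, and the number
\[
\mathcal C(\Omega)=\int_\Omega u\,dx=\int_\Omega(\Delta u)^2\,dx=\int_\Omega|D^2u|^2\,dx
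\]
is called the compliance of the plate. For smooth $\Omega$, the third condition says that $\Omega$ is a critical point of $\mathcal C$ at fixed volume. For general $\Omega$, we understand \eqref{classical} as
\begin{equation}\label{weak}
u\in W^{2,2}_0(\Omega),\qquad \Delta^2u=1\ \text{ in }\Omega,\qquad |\Delta u|-c\in W^{1,2}_0(\Omega).
\end{equation}

\subsection{Bennett's Theorem}
Serrin \cite{Se} showed that balls are the only smooth domains whose torsion function has constant normal derivative. The corresponding result for plates is the following.

\begin{thm}[\cite{Be}]\label{bennett}
Let $\Omega$ be a bounded domain of class $C^{4,\alpha}$. If $\Delta u_\Omega$ is constant on $\partial\Omega$, then $\Omega$ is a ball.
\end{thm}

Bennett's proof is modeled on Weinberger's proof \cite{We} of Serrin's theorem. It uses Payne's function \cite{Pa}
\begin{equation}\label{P}
P=|D^2u|^2-\nabla u\cdot\nabla\Delta u+\kappa\big((\Delta u)^2-2u\big),\qquad \kappa=\frac{n-4}{2(n+2)},
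\end{equation}
which is subharmonic and equals $(1+\kappa)(\Delta u)^2$ on a smooth boundary. A Pohozaev identity shows that the mean of $P$ equals its boundary value, so $P$ is constant. Only the modulus of $\Delta u$ on $\partial\Omega$ enters this argument.

\subsection{Related results}
Other proofs and variants of Theorem~\ref{bennett} were given by Payne and Schaefer \cite{PS}, Dalmasso \cite{Dal}, Philippin and Ragoub \cite{PR}, Barkatou \cite{Ba} and Xia \cite{Xi}. Okamoto and Onodera \cite{OO} proved a stability estimate near the ball. All these works deal with smooth boundaries.

Ashbaugh, Bucur, Laugesen and Leylekian \cite{ABLL} showed by rearrangement that balls maximize $\mathcal C$ at fixed volume. They also discuss the overdetermined problem, and note that it has been solved under regularity hypotheses on the boundary. Their theorem concerns maximizers, and leaves open whether there are other, singular, critical shapes.

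\subsection{Overdetermined problems in singular domains}
For Serrin's problem, the smoothness assumption was first weakened by Vogel \cite{Vo} and Prajapat \cite{Pr}. Figalli and Zhang \cite{FZ} then treated sets of finite perimeter with an upper density bound, a class that contains all Lipschitz domains. They carried out Weinberger's argument in that setting, with a maximum principle obtained from the Green function. Further proofs for Lipschitz domains are due to Dong and Zhang \cite{DZ} and to Domingo-Pasarin and Ros-Oton \cite{DR}, who show that Lipschitz free boundaries are smooth. Some regularity is necessary: Zhang \cite{Zh} found rectifiable Jordan domains, other than disks, that carry weak solutions.

To our knowledge, no such result is available for \eqref{classical}, even in Lipschitz domains. This leaves two questions:

\smallskip
\noindent\emph{How much regularity does Bennett's theorem require? Can a Lipschitz domain other than a ball be critical for the compliance?}

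\subsection{Main results}
We say that $\Omega$ is \emph{equivalent to a union of balls of radius $R$} if there are finitely many disjoint balls $B_R(x_i)$ whose union contains $\Omega$ and differs from it by a set of zero capacity, and moreover
\begin{equation}\label{solution}
u_\Omega(x)=\frac{(R^2-|x-x_i|^2)^2}{8n(n+2)}\qquad\text{in }\Omega\cap B_R(x_i).
\end{equation}

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a nonempty bounded open set and let $c>0$. Then \eqref{weak} has a solution if and only if $\Omega$ is equivalent to a union of balls of radius $\sqrt{n(n+2)c}$.
\end{thm}

We deduce this from a sharp inequality. Let $w\in W^{1,2}_0(\Omega)$ be the torsion function, $-\Delta w=1$. The function $\Delta u_\Omega+w$ is harmonic, and we set
\[
m=m(\Omega)=\sup_\Omega|\Delta u_\Omega+w|.
\]
If $\Omega$ is smooth, $m$ is the maximum of $|\Delta u_\Omega|$ on $\partial\Omega$. In general, $m$ is finite exactly when $\Delta u_\Omega$ is bounded.

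\begin{thm}\label{inequality}
Let $\Omega\subset\R^n$ be a nonempty bounded open set with $m<\infty$, and extend $u=u_\Omega$ by zero. Then $u\in C^{1,1}(\R^n)$, $\|D^2u\|_{L^\infty}\le C(n)\|\Delta u\|_{L^\infty}$, and
\begin{equation}\label{sharp}
(n+4)\int_\Omega u\,dx\le n\,m^2\,|\Omega|.
\end{equation}
Equality holds if and only if $\Omega$ is equivalent to a union of balls of radius $\sqrt{n(n+2)m}$.
\end{thm}

The second question is answered by Theorem~\ref{lipschitz} below: every critical Lipschitz domain is a ball.

\begin{rem}
In these theorems $\partial\Omega$ may have positive Lebesgue measure, infinitely many components, slits, and irregular points. No sign condition is imposed on $u$.
\end{rem}

\begin{rem}
Theorem~\ref{main} covers the pointwise condition $|\Delta u(x)|\to c$ as $x\to\partial\Omega$. Indeed, $g=|\Delta u|-c$ is then locally Lipschitz in $\Omega$, and $|\Delta g|=1$ outside a compact subset. Caccioppoli's inequality bounds the compactly supported functions $\operatorname{sgn}(g)(|g|-\varepsilon)_+$ in $W^{1,2}$, uniformly in $\varepsilon$. Hence $g\in W^{1,2}_0(\Omega)$.
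\end{rem}

\begin{rem}
Local regularity theory does not reduce our results to Theorem~\ref{bennett}. Let $t\approx1.43\pi$ solve $\tan t=t$. In the planar sector $|\theta|<t/2$, the function $r^2(\sin2\theta-2\theta\cos t)$ is biharmonic and clamped, and its Laplacian takes opposite constant values on the two sides. This is the angular solution studied by Lamboley and Nahon \cite{LN}. Thus, in contrast with \cite{DR}, Lipschitz free boundaries for the fourth order problem can have corners.

If the sign of $\Delta u$ is prescribed as well, then $u$ solves the no-sign obstacle problem $\Delta u=(c-w)\mathbf 1_\Omega$. For problems of this type, smoothness of the free boundary requires the complement of $\Omega$ to be thick \cite{CKS}.
\end{rem}

Section~\ref{sec:prelim} contains elementary estimates and a volume identity. Theorems~\ref{main} and~\ref{inequality} are proved in Section~\ref{sec:proof}, and critical Lipschitz domains are treated in Section~\ref{sec:lip}.

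\section{Preliminary results}\label{sec:prelim}

We write $u=u_\Omega$, $f=\Delta u$ and $h=f+w$. Thus $\Delta f=1$ and $\Delta h=0$ in $\Omega$. The functions $u$, $w$ and $f$ are extended by zero. Norms of matrices and tensors are Euclidean.

Capacity means $W^{1,2}$-capacity, and ``q.e.'' means outside a set of zero capacity. We use the following standard facts; see \cite{AG,HKM}. A continuous function on $\R^n$ that is the zero extension of an element of $W^{1,2}_0(\Omega)$ vanishes q.e.\ outside $\Omega$. A relatively closed set of zero capacity is removable for bounded harmonic functions, and removing it does not change $W^{1,2}_0$. In a bounded open set, q.e.\ boundary point is regular, and a bounded subharmonic function with nonpositive upper limit at q.e.\ boundary point is nonpositive.

The dilation $\Omega\mapsto\lambda\Omega$ multiplies $\|f\|_{L^\infty}$ by $\lambda^2$. So, when $f$ is bounded, we may normalize
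\begin{equation}\label{normal}
\|f\|_{L^\infty}=1.
\end{equation}

\begin{lem}\label{basic}
Assume \eqref{normal}. Then:
\begin{enumerate}
\item[(1)] $u\in C^1(\R^n)$, and $|u|\le w\le2$ in $\Omega$.
\item[(2)] There is a bounded open set $\Omega'\supset\Omega$ such that $\Omega'\setminus\Omega$ has zero capacity, $\Omega'$ has the same $u$, $w$ and $m$ as $\Omega$, and $u=|\nabla u|=0$ at every point of $\R^n\setminus\Omega'$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $u\in W^{2,2}(\R^n)$ has bounded Laplacian, it is of class $C^1$. The weak maximum principle gives $|u|\le w$. The function $1-f$ is nonnegative and solves $-\Delta(1-f)=1$ in $\Omega$, so it dominates the torsion function of every smooth open set compactly contained in $\Omega$. Hence $w\le1-f\le2$.

For (2), let $E$ be the set of points $x$ such that $B_r(x)\setminus\Omega$ has positive capacity for every $r>0$. It is closed, and $\Omega'=\R^n\setminus E$ satisfies $\Omega\subset\Omega'\subset\overline\Omega$. A countable covering shows that $\Omega'\setminus\Omega$ has zero capacity. Hence $w$ is the torsion function of $\Omega'$, and $h$ extends harmonically to $\Omega'$. Since $\Delta u=h-w$ a.e.\ in $\Omega'$, we get $\Delta^2u=1$ there, so $u=u_{\Omega'}$. Finally, $u$ and $\nabla u$ vanish q.e.\ outside $\Omega$, and by continuity they vanish on all of $E$.
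\end{proof}

Whenever \eqref{normal} is assumed, we replace $\Omega$ by $\Omega'$ and write
\[
E=\R^n\setminus\Omega,\qquad d(x)=\dist(x,E).
\]
Comparison with an inscribed ball gives $d^2\le2nw\le4n$. Let $\Gamma$ be the fundamental solution, $\Delta\Gamma=\delta_0$. For $x\in\R^n$ and $r>0$, set
\[
M(x,r)=\int_{\R^n\setminus B_r(x)}D^2\Gamma(x-z)f(z)\,dz,\qquad
\omega(x,r)=\inf_{a\in\R}\fint_{B_r(x)}|f-a|\,dz.
\]
The matrix $M(x,r)$ is symmetric and trace-free, and $\omega\le1$.

\begin{lem}\label{kernel}
Assume \eqref{normal}. With $C=C(n)$, we have:
\begin{enumerate}
\item[(1)] $|M(x,r)-M(x,s)|\le C\omega(x,s)$ if $r\le s\le2r$.
\item[(2)] $|M(x,r)-M(y,r)|\le C$ if $|x-y|\le r$.
\item[(3)] $|\nabla u(y)-\nabla u(x)-M(x,|y-x|)(y-x)|\le C|y-x|$ if $y\ne x$.
\item[(4)] At every $x\in\Omega$,
\[
|\nabla f|\le\frac Cd,\qquad |D^2u-M(x,d)|\le C,\qquad |\nabla u|\le Cd\,(1+|D^2u|).
\]
\end{enumerate}
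\end{lem}

\begin{proof}
The kernel $D^2\Gamma$ is homogeneous of degree $-n$ and has mean zero on spheres, which gives (1). If $|x-y|\le r$ and $|x-z|\ge2r$, then
\begin{align*}
|D^2\Gamma(y-z)-D^2\Gamma(x-z)|&\le Cr|x-z|^{-n-1},\\
|\nabla\Gamma(y-z)-\nabla\Gamma(x-z)-D^2\Gamma(x-z)(y-x)|&\le Cr^2|x-z|^{-n-1}.
\end{align*}
We integrate these bounds against $|f|\le1$, and estimate the contributions of $B_{2r}(x)$ by the size of the kernels. Since $\nabla u=\nabla\Gamma*f$, this gives (2) and (3).

The first bound in (4) is the interior estimate for $\Delta f=1$, since $d\le C$. It gives $\omega(x,r)\le Cr/d$ for $r\le d/2$. The second bound then follows from (1) and the formula $D^2u(x)=\frac1nf(x)\Id+\lim_{r\to0}M(x,r)$. For the third, apply (3) with $y$ a point of $E$ nearest to $x$.
\end{proof}

The next lemma is the only place where the last condition in \eqref{weak} is used. In the classical setting, \eqref{volume} is a Pohozaev identity. We give a proof without boundary integrals.

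\begin{lem}\label{lem:volume}
If \eqref{weak} holds, then $m\le c$ and
\begin{equation}\label{volume}
(n+4)\int_\Omega u\,dx=n\,c^2\,|\Omega|.
\end{equation}
\end{lem}

\begin{proof}
Let $g=|f|-c\in W^{1,2}_0(\Omega)$. As $f$ is smooth in $\Omega$, we have $|\nabla f|=|\nabla g|$ a.e., so $f,h\in W^{1,2}(\Omega)$. Since $0\le(|h|-c)_+\le|g|+w$, the subharmonic function $(|h|-c)_+$ belongs to $W^{1,2}_0(\Omega)$. It therefore vanishes, and $m\le c$.

Consider the vector field $Y\in L^2(\Omega;\R^n)$ with components
\[
Y_i=\sum_j\partial_j(x_j\partial_iu-x_i\partial_ju).
\]
Approximating $u$ in $W^{2,2}$ by functions in $C_c^\infty(\Omega)$, we see that $Y$ is an $L^2$ limit of smooth divergence-free fields with compact support in $\Omega$. Hence $\int_\Omega\nabla f\cdot Y\,dx=0$. Moreover,
\[
\nabla(x\cdot\nabla u)=Y-(n-2)\nabla u+f\,x.
\]
Both $u$ and $x\cdot\nabla u$ lie in $W^{1,2}_0(\Omega)$, so they can be used to test $\Delta f=1$. This gives
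\[
n\int_\Omega u\,dx=-\int_\Omega x\cdot\nabla u\,dx=\int_\Omega\nabla f\cdot\nabla(x\cdot\nabla u)\,dx=(n-2)\int_\Omega u\,dx+\int_\Omega f\,x\cdot\nabla f\,dx.
\]
Finally, $f^2-c^2=g^2+2cg\in W^{1,1}_0(\Omega)$, and therefore
\[
4\int_\Omega u\,dx=\int_\Omega x\cdot\nabla(f^2-c^2)\,dx=n\,c^2|\Omega|-n\int_\Omega f^2\,dx.
\]
Since $\int_\Omega f^2\,dx=\int_\Omega u\,dx$, this is \eqref{volume}.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{inequality}}\label{sec:proof}

In $\Omega$ we have
\[
\Delta|D^2u|^2=2|D^3u|^2+2D^2u:D^2f,\qquad \Delta(\nabla u\cdot\nabla f)=|\nabla f|^2+2D^2u:D^2f,
\]
and $\Delta(f^2-2u)=2|\nabla f|^2$. These give Payne's identity for the function \eqref{P}:
\begin{equation}\label{payne}
\frac12\Delta P=|D^3u|^2-\frac{3|\nabla f|^2}{n+2}
=\sum_{i,j,k}\Big(u_{ijk}-\frac{f_i\delta_{jk}+f_j\delta_{ik}+f_k\delta_{ij}}{n+2}\Big)^2.
\end{equation}
The main step is the bound $P\le(1+\kappa)m^2$, proved in Proposition~\ref{max}. There are two obstacles.

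(i) A bounded Laplacian allows the Hessian to grow logarithmically, so $P$ is not known to be bounded.

(ii) On a smooth boundary $|D^2u|=|\Delta u|$, because $D^2u$ has rank at most one there. In a general open set, we have no such information near the points where $E$ is thin.

Both are overcome by the same principle: where the Hessian has rank at least two, the zero set of $\nabla u$ behaves like a set of codimension two, and such sets have zero capacity. Lemma~\ref{growth} uses this to improve the growth of $D^2u$. Proposition~\ref{max} uses it to build a barrier from $\nabla u$.

\begin{rem}
Andersson, Lindgren and Shahgholian \cite{ALS} proved $C^{1,1}$ regularity for the no-sign obstacle problem by showing that a large mean Hessian forces the zero set to have small measure. De Philippis, Hirsch and Nahon \cite{DHN} used a similar dichotomy for minimizers of higher order Bernoulli problems. Lemma~\ref{growth} uses a dichotomy of this kind. Here, however, the oscillation of $\Delta u$ is governed by the capacity of $E$ rather than its measure, and we obtain only slow growth. Boundedness will come from the maximum principle.
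\end{rem}

\begin{lem}\label{growth}
Assume \eqref{normal}. For every $\alpha>0$ there is $C=C(n,|\Omega|,\alpha)$ such that
\[
|D^2u|\le C\,\big(\log(e+1/d)\big)^{\alpha}\qquad\text{in }\Omega.
\]
\end{lem}

\begin{proof}
For $x\in\R^n$ and $r>0$, let $F=E\cap\overline{B_r(x)}$ and
\[
k(x,r)=r^{2-n}\capa\big(F,B_{2r}(x)\big).
\]
Here $\capa(F,B)$ is the infimum of $\int|\nabla\varphi|^2$ over the functions $\varphi\in W^{1,2}_0(B)$ with $\varphi\ge1$ near $F$.

\smallskip
\emph{Step 1. There are $\theta\in(0,\frac14)$ and $C$, depending only on $n$, such that}
\begin{equation}\label{decay}
\omega(x,\theta r)\le\tfrac12\,\omega(x,r)+C\big(k(x,r)+r^2\big).
\end{equation}
Take $x=0$, and let $v$ be the capacitary potential of $F$ in $B_{2r}$. The measure $-\Delta v$ has mass $r^{n-2}k(0,r)$ in $B_{2r}$. Testing it with the torsion function of $B_{2r}$ gives $\fint_{B_r}v\le Ck(0,r)$.

Let $H$ be the Poisson integral in $B_r$ of the bounded Borel function $f|_{\partial B_r}$. Then $|f-H|\le2$, and
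\[
|f-H|-2v-\frac{r^2-|z|^2}{2n}
\]
is bounded and subharmonic in $B_r\setminus E$. Its upper limit is nonpositive at the points of $\partial B_r\setminus E$, where $f$ is continuous, and at q.e.\ boundary point in $F$, where $v\to1$. So it is nonpositive in $B_r\setminus E$. It is also nonpositive a.e.\ on $F$, where $v=1$. Therefore
\[
\fint_{B_r}|f-H|\le C\big(k(0,r)+r^2\big).
\]
The gradient estimate for harmonic functions gives
\[
\omega(0,\theta r)\le\fint_{B_{\theta r}}|H-H(0)|+\fint_{B_{\theta r}}|f-H|
\le C\theta\,\omega(0,r)+C\theta^{-n}\fint_{B_r}|f-H|,
\]
and \eqref{decay} follows by fixing $\theta$ small.

\smallskip
\emph{Step 2. There are $\eta\in(0,\frac14)$, $K_*$ and $C$, depending only on $n$, with the following property. Let $L\ge1$, and let $A$ be a trace-free symmetric matrix with $|A|\ge K_*$. If}
\[
|M(y,s)-A|\le\eta|A|\qquad\text{for all }y\in\overline{B_r(x)}\text{ and }s\in[e^{-L}r,2r],
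\]
\emph{then $k(x,r)\le C/L$.}

One eigenvalue of $A$ has modulus at least $n^{-1/2}|A|$. Since the trace vanishes, a second one has modulus at least $n^{-3/2}|A|$. Let $\pi$ be the orthogonal projection onto the plane spanned by two corresponding orthogonal eigenvectors, so that $|A|\,|\pi\xi|\le n^{3/2}|A\xi|$ for all $\xi$.

Let $y,z\in F$ with $|y-z|\ge e^{-L}r$. Since $\nabla u$ vanishes at both points, Lemma~\ref{kernel}(3) gives $|A(y-z)|\le(\eta|A|+C)|y-z|$. For small $\eta$ and large $K_*$, it follows that
\[
|\pi(y-z)|\le\tfrac12|y-z|.
\]
Hence, for $s\in[e^{-L}r,r]$, the map $\Id-\pi$ sends any $s$-separated subset of $F$ injectively to an $s/2$-separated subset of an $(n-2)$-dimensional ball of radius $r$. Such a set has at most $C(r/s)^{n-2}$ points. Writing $d_F=\dist(\cdot,F)$, we obtain
\[
|\{d_F<s\}|\le Cr^{n-2}s^2\qquad\text{for }s\in[e^{-L}r,r].
\]
The function $\varphi=\min\{1,L^{-1}\log_+(r/d_F)\}$ is admissible for the capacity. Summing over dyadic values of $d_F$, we get
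\[
\int|\nabla\varphi|^2\le\frac1{L^2}\int_{\{e^{-L}r<d_F<r\}}d_F^{-2}\le\frac{Cr^{n-2}}L.
\]

\smallskip
\emph{Step 3. Iteration.} From now on, constants may depend on $n$, $|\Omega|$ and the integer $j$ below. The definition of $M$ gives $|M(x,r)|\le C(1+\log_+(1/r))$. Thus, for large $K$,
\begin{equation}\label{small}
|M(x,r)|\ge K/2\quad\Longrightarrow\quad r\le e^{-K/C}.
\end{equation}
We prove by induction on $j\ge0$ that
\begin{equation}\label{induction}
\omega(x,r)\le C\,(1+|M(x,r)|)^{-j}\qquad\text{for all }x\in\R^n\text{ and }r>0.
\end{equation}
This is clear for $j=0$. Assume it for some $j$. We claim that there are $c_j>0$ and $K_j$ such that, if $K=|M(x,r)|\ge K_j$, then
\begin{equation}\label{stable}
|M(y,s)-M(x,r)|\le\eta K\qquad\text{whenever }|y-x|\le r\text{ and }|\log(s/r)|\le c_jK^{j+1}.
\end{equation}
Indeed, Lemma~\ref{kernel}(2) gives $|M(y,r)-M(x,r)|\le\eta K/2$ for large $K$. We pass from $r$ to $s$ in at most $1+2c_jK^{j+1}$ steps, each changing the radius by a factor between $\frac12$ and $2$. Suppose that the deviation from $M(x,r)$ is at most $\eta K$ at the start of a step. By Lemma~\ref{kernel}(1) and $\omega\le1$, we have $|M(y,\cdot)|\ge K/2$ at both radii of this step. By Lemma~\ref{kernel}(1) and \eqref{induction}, the step then changes $M(y,\cdot)$ by at most $CK^{-j}$. For small $c_j$ and large $K_j$, these changes add up to at most $\eta K/2$. This proves \eqref{stable}.

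After increasing $K_j$, we can apply Step 2 with $A=M(x,r)$ and $L=c_jK^{j+1}$. We find that
\begin{equation}\label{capacity}
k(x,r)\le C|M(x,r)|^{-j-1}\qquad\text{whenever }|M(x,r)|\ge K_j.
\end{equation}
Now let $K=|M(x,r)|\ge2K_j$, let $N=\lfloor c_jK/\log(1/\theta)\rfloor$, and set $r_i=\theta^{-i}r$ for $0\le i\le N$. By \eqref{stable}, $|M(x,r_i)|\ge K/2$, so \eqref{small} and \eqref{capacity} apply to each $r_i$. Iterating \eqref{decay} from $r_N$ down to $r$ gives
\[
\omega(x,r)\le2^{-N}+CK^{-j-1}+Ce^{-K/C}\le CK^{-j-1}.
\]
For $K<2K_j$ we use $\omega\le1$. This proves \eqref{induction} for $j+1$.

Hence \eqref{stable} holds for every $j$. Apply it with $y=x$ and $s=r\exp(c_jK^{j+1})$. Then $|M(x,s)|\ge K/2$, so $s\le1$ by \eqref{small}. In other words, either $|M(x,r)|<K_j$ or $c_j|M(x,r)|^{j+1}\le\log(1/r)$. We conclude by taking $j+1\ge1/\alpha$ and $r=d(x)$, and using Lemma~\ref{kernel}(4).
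\end{proof}

Let $\Omega_l$ be an increasing sequence of smooth open sets, compactly contained in $\Omega$, whose union is $\Omega$. Their Green functions $G_l$ increase to the Green function $G$ of $\Omega$. We use the same letters for the associated integral operators. The next lemma will let us absorb error terms in the maximum principle.

\begin{lem}\label{potential}
Assume \eqref{normal}, and let
\[
\rho=1+|\nabla f|^2+d^2|D^2f|^2,\qquad \Pi=G\rho.
\]
Then:
\begin{enumerate}
\item[(1)] $\Pi\in C^2(\Omega)$, $-\Delta\Pi=\rho$, and $w\le\Pi\le C(n)$.
\item[(2)] If $v\in C^2(\Omega)$ is subharmonic and $v\le t\,\Pi$ for some $t>0$, then $v\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Delta(f^2)\ge2|\nabla f|^2-2$, the function $f^2+2G_l(|\nabla f|^2-1)$ is subharmonic in $\Omega_l$. It is at most $1$ on $\partial\Omega_l$. Letting $l\to\infty$, we get $G(|\nabla f|^2)\le\frac12+w\le3$.

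As $\nabla f$ is harmonic,
\[
d(y)^2|D^2f(y)|^2\le C\fint_{B_{d(y)/4}(y)}|\nabla f|^2\,dz.
\]
If $z\in B_{d(y)/4}(y)$, then $d(z)$ is comparable to $d(y)$ and $y\in B_{d(z)/3}(z)$. Fubini's theorem and the superharmonicity of $G(x,\cdot)$ give
\[
G(d^2|D^2f|^2)(x)\le C\int_\Omega|\nabla f(z)|^2\fint_{B_{d(z)/3}(z)}G(x,y)\,dy\,dz\le C\,G(|\nabla f|^2)(x).
\]
So $\Pi$ is bounded. Since $\rho\ge1$ is locally Lipschitz, (1) follows.

For (2), note that $\Pi-G_l\rho$ is harmonic in $\Omega_l$ and equals $\Pi$ on $\partial\Omega_l$. Thus $v\le t(\Pi-G_l\rho)$ in $\Omega_l$, and the right-hand side tends to zero by monotone convergence.
\end{proof}

\begin{prop}\label{max}
Assume \eqref{normal}. Then $P\le(1+\kappa)m^2$ in $\Omega$.
\end{prop}

\begin{proof}
By \eqref{payne} and Lemma~\ref{potential}(2), it suffices to show that
\[
S=P-(1+\kappa)m^2-4\Pi
\]
is nonpositive. For a symmetric matrix $A$, let $\mu(A)=(1+|A|^2)^{1/2}$. We abbreviate $\mu=\mu(D^2u)$ and set
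\[
\Theta=\big(1+|D^3u|^2+d^2|D^2f|^2\big)^{1/2}.
\]
We shall use three properties of $S$:
\begin{equation}\label{S}
\Delta S\ge\Theta^2,\qquad S\le C(n)\mu^2,\qquad S\le|D^2u|^2-f^2-\nabla u\cdot\nabla f.
\end{equation}
The first follows from \eqref{payne}. The second follows from $S\le P$ and Lemmas~\ref{basic}(1) and~\ref{kernel}(4). For the third, note that $f^2-m^2\le f^2-h^2\le2w$ and $|\kappa|\le\frac12$, so that
\[
(1+\kappa)(f^2-m^2)-2\kappa u\le4w\le4\Pi.
\]

Suppose that $S(x_0)>\delta$ for some $x_0\in\Omega$ and $\delta\in(0,1)$. Since $\Delta^2u=1$, the set $\{\nabla u\ne0\}$ is dense in $\Omega$, and we may assume $\nabla u(x_0)\ne0$. In Steps 1 and 2, constants depend only on $n$ and $\delta$.

\smallskip
\emph{Step 1. The barrier.} For a symmetric matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, let
\[
\sigma(A)=\frac1{\mu(A)^4}\sum_{i<j}\lambda_i^2\lambda_j^2=\frac{|A|^4-|A^2|^2}{2\mu(A)^4}.
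\]
This vanishes exactly when $A$ has rank at most one. Let $\sigma_0=(\delta/16n)^2$, and fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\sigma_0]$ and $\chi=0$ on $[2\sigma_0,\infty)$. Define
\[
\mathcal B(A)=\frac{|A|^2\Id-A^2}{\mu(A)^2}+\chi(\sigma(A))\,\Id.
\]
The first summand has eigenvalues $\beta_i=\mu(A)^{-2}\sum_{j\ne i}\lambda_j^2$, and $\sigma(A)\le\beta_i\le1$. Hence $\sigma_0\Id\le\mathcal B\le2\,\Id$. Also, $\mathcal B$ is a smooth function of $A/\mu(A)$, so its derivatives of order $j\le2$ are bounded by $C\mu(A)^{-j}$. Therefore the function
\[
\mathcal V(p,A)=-\tfrac12\log\big(p\cdot\mathcal B(A)p\big),\qquad p\ne0,
\]
satisfies
\begin{equation}\label{symbol}
|\partial_p^i\partial_A^j\mathcal V|\le C|p|^{-i}\mu(A)^{-j}\qquad\text{for }1\le i+j\le2.
\end{equation}
On $\Omega\cap\{\nabla u\ne0\}$, we set
\[
V=\mathcal V(\nabla u,D^2u)+1+\log\big(\sqrt2\,\|\nabla u\|_{L^\infty}\big).
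\]
Then
\begin{equation}\label{Vlower}
V\ge1+\log\frac{\|\nabla u\|_{L^\infty}}{|\nabla u|}\ge1.
\end{equation}

Write $p=\nabla u$, $A=D^2u$, $a=\mu/|p|$ and $b=\Theta/\mu$. By Lemma~\ref{kernel}(4) we have $1/d\le Ca$, and so
\[
\frac{|\nabla f|+|D^3u|}{|p|}\le Cab,\qquad \frac{|D^3u|}{\mu}\le b,\qquad \frac{|D^2f|}{\mu}\le\frac bd\le Cab.
\]
Since $\Delta p=\nabla f$ and $\Delta A=D^2f$, the chain rule and \eqref{symbol} give
\begin{equation}\label{chain}
|\nabla V-A\,\partial_p\mathcal V|\le Cb,\qquad
\big|\Delta V-\tr(A^2\partial_p^2\mathcal V)\big|\le C(ab+b^2).
\end{equation}

\smallskip
\emph{Step 2. For every $\gamma\in(0,\frac12]$, we have}
\begin{equation}\label{barrier}
\Delta(V^\gamma)\le C\gamma\,V^\gamma\,\frac{\Theta^2}{\mu^2}\qquad\text{in }\{S>\delta\}\cap\{\nabla u\ne0\}.
\end{equation}
Since
\[
\Delta(V^\gamma)\le\gamma V^\gamma\Big(\frac{\Delta V}V-\frac{|\nabla V|^2}{2V^2}\Big),
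\]
it is enough to bound the bracket by $Cb^2$. There are two cases.

Suppose first that $\sigma(A)<2\sigma_0$. By the Cauchy--Schwarz inequality,
\[
|A|^2-f^2=-2\sum_{i<j}\lambda_i\lambda_j\le2n\sqrt{\sigma_0}\,\mu^2=\frac\delta8\,\mu^2.
\]
As $|f|\le1$, this gives $\mu\le2$, and then $|A|^2-f^2\le\delta/2$. The last inequality in \eqref{S} now forces $|p|\,|\nabla f|\ge\delta/2$. Hence $a\le Cb$. By \eqref{symbol} and \eqref{chain}, we get $|\Delta V|\le C(a^2+b^2)\le Cb^2$, which suffices because $V\ge1$.

Suppose next that $\sigma=\sigma(A)\ge2\sigma_0$. In an orthonormal eigenbasis of $A$, the matrix $\mathcal B(A)$ is diagonal with entries $\beta_i$, and
\[
\lambda_i^2\beta_i\le\sigma\mu^2\quad\text{for each }i,\qquad \sum_i\lambda_i^2\beta_i=2\sigma\mu^2.
\]
Let $Q=\sum_i\beta_ip_i^2\le|p|^2$, and set
\[
I=|A\,\partial_p\mathcal V|^2=\frac1{Q^2}\sum_i\lambda_i^2\beta_i^2p_i^2,\qquad J=\frac{\sigma\mu^2}Q.
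\]
Then $I\le J$, $J\ge2\sigma_0a^2$, and $\tr(A^2\partial_p^2\mathcal V)=-2(J-I)$. By \eqref{chain}, we also have $|\nabla V|^2\ge I/2-Cb^2$. Using $V\ge1$, we conclude that
\begin{align*}
\frac{\Delta V}V-\frac{|\nabla V|^2}{2V^2}
&\le-\frac{2(J-I)}V-\frac I{4V^2}+C\frac{ab}V+Cb^2\\
&\le-\frac J{4V^2}+C\frac{ab}V+Cb^2
\le-\frac{\sigma_0a^2}{2V^2}+C\frac{ab}V+Cb^2\le Cb^2.
\end{align*}
This proves \eqref{barrier}.

\smallskip
\emph{Step 3. Conclusion.} Given $\gamma\in(0,\frac12]$, choose $\varepsilon>0$ so small that
\[
\Psi=S-\varepsilon V^\gamma
\]
satisfies $\Psi(x_0)>\delta$. By Lemmas~\ref{kernel}(4) and~\ref{growth} and by \eqref{Vlower}, we have $V\ge\frac12\log(1/d)$ when $d$ is small. By \eqref{S} and Lemma~\ref{growth} with $\alpha=\gamma/4$, the function $S$ is at most a constant times $(\log(e+1/d))^{\gamma/2}$. Hence $\Psi\to-\infty$ as $d\to0$. By \eqref{Vlower}, $\Psi$ also tends to $-\infty$ at the zeros of $\nabla u$ in $\Omega$.

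So $\Psi$ attains its maximum at some $\bar x\in\Omega$ with $\nabla u(\bar x)\ne0$. At this point $S>\delta$ and $\varepsilon V^\gamma\le S\le C(n)\mu^2$. By \eqref{S} and \eqref{barrier},
\[
0\ge\Delta\Psi(\bar x)\ge(1-C_*\gamma)\,\Theta(\bar x)^2,
\]
where $C_*$ depends only on $n$ and $\delta$. Choosing $\gamma<1/C_*$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inequality}]
The statement is invariant under dilations, so we assume \eqref{normal}. By Lemma~\ref{basic}(2), we may again replace $\Omega$ by $\Omega'$. Since $m\le3$, Proposition~\ref{max} and Lemma~\ref{kernel}(4) give $|D^2u|^2\le C(n)(1+|D^2u|)$ in $\Omega$. Moreover, $D^2u=0$ a.e.\ on $E$. This proves the Hessian bound, and it follows that $|\nabla u|\le Cd$ and $|u|\le Cd^2$.

We can now finish as in \cite{Be}. Let $\zeta_t=\min\{1,(d/t-1)_+\}$. Testing $\Delta f=1$ with $\zeta_tu$, we find
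\[
\int_\Omega\zeta_t\,(\nabla u\cdot\nabla f+u)\,dx=-\int_\Omega u\,\nabla f\cdot\nabla\zeta_t\,dx=O\big(|\{t<d<2t\}|\big).
\]
The right-hand side tends to zero with $t$, and $\nabla u\cdot\nabla f$ is bounded. Hence $\int_\Omega\nabla u\cdot\nabla f\,dx=-\int_\Omega u\,dx$, and
\[
(2-\kappa)\int_\Omega u\,dx=\int_\Omega P\,dx\le(1+\kappa)m^2|\Omega|.
\]
Since $(2-\kappa)/(1+\kappa)=(n+4)/n$, this is \eqref{sharp}.

If equality holds, then $P\equiv(1+\kappa)m^2$, and \eqref{payne} gives
\begin{equation}\label{third}
(n+2)u_{ijk}=f_i\delta_{jk}+f_j\delta_{ik}+f_k\delta_{ij}.
\end{equation}
Applying $\partial_k$ and summing over $k$, we get $D^2f=\Id/n$. Let $U$ be a component of $\Omega$. After a translation, $f-|x|^2/2n$ is constant in $U$. By \eqref{third}, $u-|x|^4/(8n(n+2))$ then agrees in $U$ with a polynomial of degree at most two.

The functions $x_i\partial_ju-x_j\partial_iu$ are harmonic in $U$ and vanish on $\partial U\subset E$, so they vanish in $U$. Thus $u=q(|x|^2)$ in $U$, where $q$ is a quadratic polynomial with leading coefficient $1/(8n(n+2))$. Choose $y\in\partial U\setminus\{0\}$ and let $R=|y|$. As $u(y)=|\nabla u(y)|=0$, the polynomial $q$ has a double root at $R^2$. This gives \eqref{solution} and $\partial U\subset\partial B_R$. Since $U$ is bounded, $U=B_R$.

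Letting $x\to\partial B_R$ in the identity $P=(1+\kappa)m^2$, we obtain $R^2=n(n+2)m$. So all components are balls of the same radius, and there are finitely many of them.

Conversely, suppose that $\Omega$ is equivalent to a union of balls of radius $R$. Then $f+w\equiv R^2/(n(n+2))=m$. Since $\big||f|-m\big|\le w$, condition \eqref{weak} holds with $c=m$, and Lemma~\ref{lem:volume} gives equality in \eqref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have just seen that the condition on $\Omega$ is sufficient. If \eqref{weak} holds, Lemma~\ref{lem:volume} and Theorem~\ref{inequality} give
\[
n\,c^2|\Omega|=(n+4)\int_\Omega u\,dx\le n\,m^2|\Omega|\le n\,c^2|\Omega|.
\]
Hence $m=c$, and we are in the equality case of Theorem~\ref{inequality}.
\end{proof}

\section{Extension to critical Lipschitz domains}\label{sec:lip}

For $X\in C_c^\infty(\R^n;\R^n)$ and small $t$, let $\Omega_t=(\Id+tX)(\Omega)$. We have
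\[
\mathcal C(\Omega_t)=\max_{v\in W^{2,2}_0(\Omega_t)}\int\big(2v-(\Delta v)^2\big)\,dx.
\]
Pulled back to $\Omega$, this is a coercive quadratic problem whose coefficients depend smoothly on $t$. So $t\mapsto\mathcal C(\Omega_t)$ is smooth near $0$, for any bounded open set, and its derivative at $0$ is
\begin{equation}\label{variation}
\mathcal C'(\Omega)[X]=\int_\Omega\Big((2u-f^2)\dv X+2f\,\big(2DX:D^2u+\Delta X\cdot\nabla u\big)\Big)\,dx.
\end{equation}
We call $\Omega$ \emph{critical} if there is $\lambda\in\R$ such that $\mathcal C'(\Omega)[X]=\lambda\int_\Omega\dv X\,dx$ for all $X$.

Criticality does not directly give \eqref{weak}. At a corner where the boundary values of $\Delta u$ change sign, $\Delta u$ need not belong to $W^{1,2}$. We shall see that it does give a bound on $m$, so that Theorem~\ref{inequality} applies.

\begin{thm}\label{lipschitz}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Then $\Delta u_\Omega$ has nontangential limits $\Hn$-a.e.\ on $\partial\Omega$, and the following are equivalent:
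\begin{enumerate}
\item[(1)] $\Omega$ is critical.
\item[(2)] The modulus of these limits is $\Hn$-a.e.\ equal to a constant.
\item[(3)] $\Omega$ is a ball.
\end{enumerate}
\end{thm}

\begin{rem}
Some assumption on $\Omega$ is needed here. The punctured ball $B_1\setminus\{0\}$ is critical: by averaging \eqref{variation} over $O(n)$ it suffices to test radial fields, and for these $\Omega_t$ is a dilate of $\Omega$. For $n=2,3$, however, the solution vanishes at the origin and is not given by \eqref{solution}.
\end{rem}

In this section, $\Omega$ is a bounded Lipschitz domain with outer normal $\nu$, and $d=\dist(\cdot,\partial\Omega)$ on $\Omega$. Constants may depend on $\Omega$. For a function $v$ on $\Omega$ and $\xi\in\partial\Omega$, we write $v^*(\xi)$ for the supremum of $|v|$ over the approach region $\{x\in\Omega:|x-\xi|<\alpha d(x)\}$. The statements below hold for every sufficiently large aperture $\alpha$.

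We use Dahlberg's solution of the $L^2$ Dirichlet problem \cite{D1,D2}; see also \cite{Ke}. If $v\in C(\overline\Omega)$ is harmonic, then $\|v^*\|_{L^2(\partial\Omega)}\le C\|v\|_{L^2(\partial\Omega)}$, with $C$ depending only on $\alpha$ and the Lipschitz character of $\Omega$. Moreover, any harmonic $v$ with $v^*\in L^2(\partial\Omega)$ has nontangential limits a.e.\ and is their Poisson integral.

We also need an elementary consequence of Fubini's theorem: for small $t$,
\[
\frac1t\int_{\{t<d<2t\}}|v|\,dx\le C\int_{\partial\Omega}\big(v\mathbf 1_{\{d<2t\}}\big)^*\,d\Hn.
\]
If $v^*\in L^1(\partial\Omega)$ and $v$ has nontangential limits a.e., dominated convergence gives
\begin{equation}\label{trace}
\limsup_{t\to0}\frac1t\int_{\{t<d<2t\}}|v|\,dx\le C\int_{\partial\Omega}|v|\,d\Hn.
\end{equation}

\begin{lem}\label{layer}
Let $\Omega$ be a bounded Lipschitz domain. Then:
\begin{enumerate}
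\item[(1)] For small $t>0$, $\displaystyle\int_{\{d<t\}}\big(|D^2u|^2+t^{-2}|\nabla u|^2+t^{-4}u^2\big)\,dx\le Ct$.
\item[(2)] $f^*\in L^2(\partial\Omega)$, $f$ has nontangential limits a.e., and $m=\|f\|_{L^\infty(\partial\Omega)}$.
\item[(3)] $\displaystyle t\int_{\{t<d<2t\}}|\nabla f|^2\,dx\to0$ as $t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Gluing the inward directions of finitely many Lipschitz charts, we obtain a field $X\in C_c^\infty(\R^n;\R^n)$ such that $\Omega_t\subset\{x\in\Omega:d(x)>t\}$ for small $t>0$. The domains $\Omega_t$ have uniformly controlled Lipschitz character. The function $u_t=u_{\Omega_t}$ belongs to $W^{2,2}_0(\Omega)$, and the equations for $u$ and $u_t$ give
\[
\int_{\{d<t\}}|D^2u|^2\,dx\le\int_\Omega|D^2(u-u_t)|^2\,dx=\int_\Omega|\Delta(u-u_t)|^2\,dx=\mathcal C(\Omega)-\mathcal C(\Omega_t)\le Ct.
\]
The other two terms in (1) are bounded by the one-dimensional Poincar\'e inequality along the vertical lines of each chart.

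For $y\in\partial\Omega_t$, the mean value property gives $h(y)^2\le\fint_{B_{t/2}(y)}h^2$. Integrating over $\partial\Omega_t$ and using (1) and the boundedness of $w$, we get
\[
\int_{\partial\Omega_t}h^2\,d\Hn\le\frac Ct\int_{\{d<Ct\}}h^2\,dx\le C.
\]
So the nontangential maximal functions of $h$ in $\Omega_t$ are bounded in $L^2$, uniformly in $t$. Any point of the approach region at $\xi\in\partial\Omega$ lies, for small $t$, in the approach region of $\Omega_t$ at $\xi+tX(\xi)$. Fatou's lemma therefore gives $h^*\in L^2(\partial\Omega)$. Hence $h$ is the Poisson integral of its nontangential limits. Since $w\in C(\overline\Omega)$ vanishes on $\partial\Omega$, (2) follows.

Finally, for a.e.\ $\xi\in\partial\Omega$ and all $x\in\Omega$, the interior estimate for $\Delta f=1$ gives
\[
d(x)|\nabla f(x)|\le C\sup_{B_{d(x)/2}(x)}|f-f(\xi)|+Cd(x)^2.
\]
By (2), with a larger aperture, $v=d^2|\nabla f|^2$ satisfies $v^*\in L^1(\partial\Omega)$ and has nontangential limit zero a.e. Now (3) follows from \eqref{trace}.
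\end{proof}

With these estimates, Hadamard's formula extends to Lipschitz domains.

\begin{prop}\label{hadamard}
Let $\Omega$ be a bounded Lipschitz domain. For every $X\in C_c^\infty(\R^n;\R^n)$,
\[
\mathcal C'(\Omega)[X]=\int_{\partial\Omega}f^2\,X\cdot\nu\,d\Hn.
\]
\end{prop}

\begin{proof}
Let $\varphi=X\cdot\nabla u$. In $\Omega$ we have $2DX:D^2u+\Delta X\cdot\nabla u=\Delta\varphi-X\cdot\nabla f$. Since $\Delta f=1$, the integrand of \eqref{variation} equals
\[
\dv\big(2uX-f^2X+2f\nabla\varphi-2\varphi\nabla f\big).
\]
Let $W_{ij}=X_j\partial_iu-X_i\partial_ju$. Then $\partial_i\varphi=fX_i+\sum_j\partial_jW_{ij}+O(|\nabla u|)$. As $W$ is antisymmetric, the field with components $\sum_j\partial_j(fW_{ij})$ is divergence-free. Subtracting twice this field, we can write the integrand as $\dv(f^2X+\mathcal R)$, where $\mathcal R$ is smooth in $\Omega$ and
\[
|\mathcal R|\le C_X\big(|u|+|f|\,|\nabla u|+|\nabla u|\,|\nabla f|\big).
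\]
With $\zeta_t=\min\{1,(d/t-1)_+\}$, it follows that
\[
\mathcal C'(\Omega)[X]=-\lim_{t\to0}\int_\Omega(f^2X+\mathcal R)\cdot\nabla\zeta_t\,dx.
\]
By Lemma~\ref{layer} and the Cauchy--Schwarz inequality,
\[
\frac1t\int_{\{t<d<2t\}}|\mathcal R|\,dx\le C_X\,t+C_X\Big(t\int_{\{t<d<2t\}}|\nabla f|^2\,dx\Big)^{1/2}\to0.
\]
The measures $-\nabla\zeta_t\,dx$ have bounded mass and converge weakly to $\nu\,\Hn|_{\partial\Omega}$. For any continuous field $Z$ on $\overline\Omega$, we apply \eqref{trace} to $f^2X-Z$ and obtain
\[
\Big|\mathcal C'(\Omega)[X]-\int_{\partial\Omega}Z\cdot\nu\,d\Hn\Big|\le C\int_{\partial\Omega}|f^2X-Z|\,d\Hn.
\]
Letting $Z\to f^2X$ in $L^1(\partial\Omega)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lipschitz}]
The limits exist by Lemma~\ref{layer}(2). Conditions (1) and (2) are equivalent by Proposition~\ref{hadamard}, and (3) implies (2).

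Assume now that $|f|=c$ a.e.\ on $\partial\Omega$. Then $m=c$ by Lemma~\ref{layer}(2). Taking $X=x$ near $\overline\Omega$ in \eqref{variation} and in Proposition~\ref{hadamard}, we get
\[
(n+4)\int_\Omega u\,dx=c^2\int_{\partial\Omega}x\cdot\nu\,d\Hn=n\,m^2|\Omega|.
\]
By Theorem~\ref{inequality}, $\Omega$ is obtained from a disjoint union of open balls by removing a set of zero capacity. Every removed point would lie on $\partial\Omega$, where $\Omega$ has an exterior cone, and such a cone has positive capacity. So nothing is removed. Since $\Omega$ is connected, it is a ball.
\end{proof}

\end{document}
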